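\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\issat}{\texttt{is-sat}}
\begin{document}

\title{Cut-free Tableaux with an Optimal Exponent for the $\mu$-Calculus with Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend the cut-free tableau method for propositional dynamic logic with converse (CPDL) to the whole modal $\mu$-calculus with converse. For inputs of size~$n$ with $k$ levels of least fix-points, our algorithm runs in time $2^{O(nk\log n)}$. This removes the quadratic term from the exponent of Vardi's automata-based method. We also prove that the exponent is optimal: unconditionally for every fixed~$k$, unconditionally for all~$k$ if a model has to be produced, and for all~$k$ under the Exponential Time Hypothesis if the input is a system of equations. On CPDL the tableau needs only time $2^{O(n)}$.
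\end{abstract}

\section{Introduction}

The two-way $\mu$-calculus is modal logic with converse programs and arbitrarily nested least and greatest fix-points. It contains CPDL, and its satisfiability problem is \textsc{exptime}-complete~\cite{Vardi}. We write $n$ for the size of the input and $k$ for its index, which is bounded by the alternation depth.

Gor\'e and Widmann~\cite{GW} decide CPDL by a cut-free tableau algorithm, for which their analysis gives time $2^{O(n^2)}$. Nguyen~\cite{Nguyen} adds regular inclusion axioms. Tanabe, Takahashi and Hagiya~\cite{TTH} decide the alternation-free fragment of the two-way $\mu$-calculus in time $2^{O(n\log n)}$. For the full logic, Vardi's method~\cite{Vardi} records the detours between every pair of formulae, so its exponent is at least quadratic in~$n$ even when $k=1$. The cyclic calculi of \cite{AELMV,KV,RV} use cut, and the cut-free calculus of~\cite{AJL} has an infinitely branching rule. Without converse, determinisation of automata gives the exponent $O(nk\log n)$; see~\cite{HP}.

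We give a cut-free tableau algorithm for the full two-way $\mu$-calculus whose exponent is $O(nk\log n)$, as if there were no converse. For bounded alternation depth this lowers the exponent from $n^2$ to $n\log n$. Matching lower bounds show that no further asymptotic improvement of the exponent is possible, in the senses stated in Theorem~\ref{thm:lower}. To our knowledge the algorithm is the first cut-free tableau decision procedure for this logic, and both the upper bound and the lower bounds for it are new.

On CPDL, a simpler second phase brings the time down to $2^{O(n)}$. That improves the bound in~\cite{GW}, but it is not a new bound for CPDL itself, since elimination in the style of Pratt~\cite{Pratt} achieves it. Unlike the algorithm of~\cite{GW}, ours works in two phases, and we have not implemented it. All proofs are in the appendices.

\section{Syntactic Preliminaries}
\label{sec:prelim}

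A \emph{literal program} $l$ is an atomic program $a$ or its converse $a^-$, and $\breve l$ is the converse of~$l$. A model has a set of worlds, a valuation, and relations $R_l$ with $R_{\breve l}=R_l^{-1}$. We present formulae as systems of equations.

\begin{definition}
A \emph{system} $\Phi$ consists of a finite set $V$ of \emph{formulae}, an initial formula $\phi\in V$, and \emph{priorities} $\Omega:V\to\{0,\dots,2k\}$ with $k\ge1$. Every formula is one of the following:
\begin{itemize}
\item a literal $p$ or $\neg p$;
\item a \emph{diamond} $\dia l\psi$ or a \emph{box} $[l]\psi$, where $\psi\in V$;
\item a \emph{variable} $X$, whose \emph{body} is a positive Boolean formula over~$V$, possibly $\top$ or $\bot$.
\end{itemize}
A \emph{reduction} of $X$ is a minimal subset of $V$ which satisfies its body. The \emph{size} of $\Phi$ is $n=|V|$, its \emph{index} is~$k$, and its \emph{length} $L$ is its number of symbols.
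\end{definition}

We assume $n\ge2$ and, after renumbering the priorities, $k\le n$.

The semantics is given by the \emph{evaluation game} between Eve and Adam. Its positions are pairs $(w,\varphi)$ of a world and a formula, with priority $\Omega(\varphi)$. At a literal, Eve wins iff it is true at~$w$. At $(w,\dia l\psi)$ Eve chooses an $R_l$-successor $v$ of~$w$, and the play moves to $(v,\psi)$. At $(w,[l]\psi)$ Adam makes this choice. At $(w,X)$ Eve chooses a reduction $C$ of $X$, Adam chooses $\psi\in C$, and the play moves to $(w,\psi)$. A player who cannot move loses. Eve wins an infinite play iff the least priority occurring infinitely often is even. The system is \emph{satisfiable} iff Eve wins from $(w,\phi)$ for some world $w$ of some model.

A $\mu$-calculus formula of length $n$ and alternation depth $d\ge1$ translates into an equivalent system of size and length $O(n)$ and index at most~$d$; see~\cite{Wilke,HP}. We do not assume guardedness.

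For a CPDL formula in negation normal form, let $V$ be its closure as in~\cite{GW}. Regard the $\alpha$- and $\beta$-formulae as variables with bodies $\alpha_1\wedge\alpha_2$ and $\beta_1\vee\beta_2$, so that each has at most two reductions. Give priority~1 to formulae of the form $\dia\gamma\psi$ and priority~2 to all others. As usual, Eve loses an infinite play iff from some point on all its formulae have priority~1.

\section{An Overview of the Algorithm}

The first phase builds a graph of sets of formulae. The second decides whether the graph can be unwound into a tree in which no least fix-point is postponed for ever.

\paragraph{Converse.}
We use the global caching and the restarts of Gor\'e and Widmann~\cite{GW}. If a successor of a state needs a formula which the state lacks, we create a larger alternative to that state. The method is cut-free in their sense: no rule branches on a formula and its negation, and a formula is added only when a formula already present demands it.

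\paragraph{Detours.}
A play can leave a world of the tree and return to it. We do not record these detours. Instead, the second phase searches for $k$ orderings of the formulae already present, along which plays must descend. An ordering takes $O(n\log n)$ bits, whereas a table of detours takes $n^2$. The orderings are finite traces of the ordinal signatures of Streett and Emerson~\cite{SE}. Related orderings are used in~\cite{TTH} for the alternation-free fragment, and in the ordinal annotations of~\cite{AELMV}.

\paragraph{Infinite Descents.}
It remains to exclude infinite descents along a branch. Since the orderings are total, it suffices to follow descents which lose as little height as possible at each step. These are deterministic, so a list sorted by age can monitor them and no Safra trees are needed. Such lists are known from the determinisation of limit-deterministic automata~\cite{EKRS}.

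\section{The Algorithm}
\label{sec:alg}

\paragraph{The Graph.}
A \emph{node} is a pair $x=(\Gamma_x,D_x)$, where $\Gamma_x\subseteq V$ and $D_x$ is the set of those variables in $\Gamma_x$ which have been reduced. Equal pairs are the same node. A node is \emph{closed} if $\Gamma_x$ contains some $p$ together with $\neg p$. It is a \emph{state} if it is not closed and $D_x$ contains all variables of~$\Gamma_x$. For a state $x$ and $\dia l\psi\in\Gamma_x$, put
\[
\suc(x,\dia l\psi):=\bigl(\{\psi\}\cup\{\chi\mid[l]\chi\in\Gamma_x\},\ \emptyset\bigr).
\]
Let $\Sat(u)$ be the set of states reachable from the node $u$ by zero or more \emph{static edges}. Starting from the root $\rt:=(\{\phi\},\emptyset)$, we apply the rules of Table~\ref{tab:rules} in any order until they add nothing new. Adding an edge also adds its target. Note that $\Gamma$ never shrinks along a static edge.

\begin{table}[t]
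\caption{The rules of the first phase}
\label{tab:rules}
\centering
\begin{tabular}{|l p{9.6cm}|}
\hline
Rule 1: & Reduction.\\
Condition: & $x$ is not closed, and $X$ is the first variable in $\Gamma_x\setminus D_x$ in a fixed order.\\
Action: & For each reduction $C$ of $X$, add a static edge from $x$ to $(\Gamma_x\cup C,\,D_x\cup\{X\})$.\\
\hline
Rule 2: & Modal step.\\
Condition: & $x$ is a state and $\dia l\psi\in\Gamma_x$.\\
Action: & Add the node $\suc(x,\dia l\psi)$.\\
\hline
Rule 3: & Restart.\\
Condition: & $x$ is a state, $\dia l\psi\in\Gamma_x$, $y\in\Sat(\suc(x,\dia l\psi))$, and the set $B:=\{\chi\mid[\breve l]\chi\in\Gamma_y\}$ is not contained in $\Gamma_x$.\\
Action: & Add a static edge from $x$ to $(\Gamma_x\cup B,\,D_x)$.\\
\hline
\end{tabular}
\end{table}

In the final graph, a \emph{candidate} for $(x,\dia l\psi)$ is a state $y\in\Sat(\suc(x,\dia l\psi))$ such that $\{\chi\mid[\breve l]\chi\in\Gamma_y\}\subseteq\Gamma_x$.

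\begin{definition}
A \emph{ranking} of a set of formulae is a tuple $(\succeq_1,\dots,\succeq_k)$ of total preorders on it, with strict parts $\succ_j$. We write $\varphi\rhd\chi$ if, for all $1\le j\le k$,
\[
\Omega(\varphi)=2j-1\ \Rightarrow\ \varphi\succ_j\chi
\qquad\text{and}\qquad
\Omega(\varphi)\ge2j\ \Rightarrow\ \varphi\succeq_j\chi .
\]
A \emph{ranked state} $(x,\rho)$ is a state $x$ with a ranking $\rho$ of $\Gamma_x$ such that each variable $X\in\Gamma_x$ has a reduction $C\subseteq\Gamma_x$ with $X\rhd\psi$ for all $\psi\in C$.

A \emph{link} for $\dia l\psi\in\Gamma_x$ leads from a ranked state $(x,\rho)$ to a ranked state $(y,\rho')$, where $y$ is a candidate for $(x,\dia l\psi)$. It carries a ranking of the disjoint union $\Gamma_x\uplus\Gamma_y$ which restricts to $\rho$ and~$\rho'$. With the elements of $\Gamma_y$ primed, this ranking must satisfy
\[
\dia l\psi\rhd\psi',\qquad
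[l]\chi\rhd\chi'\ \text{ for }[l]\chi\in\Gamma_x,\qquad
([\breve l]\chi)'\rhd\chi\ \text{ for }[\breve l]\chi\in\Gamma_y .
\]
\end{definition}

\paragraph{The Tableau Game.}
The player Builder begins by choosing a ranked state $(x_0,\rho_0)$ with $x_0\in\Sat(\rt)$. At $(x_i,\rho_i)$, the player Refuter chooses a diamond in $\Gamma_{x_i}$, and Builder chooses a link for it, which leads to $(x_{i+1},\rho_{i+1})$. A player who cannot move loses.

A \emph{descent} in an infinite play consists of a level $j$ and formulae $\varphi_i\in\Gamma_{x_i}$, for all $i$ from some $i_0$ on, such that $\varphi_i\succeq_j\varphi_{i+1}'$ holds in the $i$-th link, strictly for infinitely many~$i$. Builder wins an infinite play iff it has no descent.

\paragraph{Monitoring Descents.}
An \emph{entry} of a ranked state is a pair $(j,K)$, where $K$ is an equivalence class of~$\succeq_j$. Its \emph{image} under a link is $(j,K')$, where $K'$ is the greatest class of the target state with $K\succeq_jK'$ in the link, if there is one. The step is \emph{strict} if $K\succ_jK'$. During a play we keep a list of all entries of the current ranked state, initially in any order.

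\medskip\noindent\textbf{Procedure} \texttt{update} is applied at every link.
\begin{enumerate}
\item Delete each entry which has no image or has the same image as an earlier entry. Replace the others by their images.
\item Append the missing entries of the target state in a fixed order.
\item Emit the priority $\min(2d,2s+1)$. Here $d$ is the first position of the old list whose entry was deleted, and $s$ is the first whose step was strict. Each is $nk+1$ if there is no such position.
\end{enumerate}

\noindent\textbf{Procedure} $\issat(\Phi)$ builds the graph and forms the tableau game with the list added to its positions. It solves the resulting parity game, in which Builder wins an infinite play iff the least priority emitted infinitely often is even. It returns true iff Builder wins.

\paragraph{The Variant for CPDL.}
For CPDL, the breakpoint construction of~\cite{MH} can replace the rankings. A \emph{marking} $c$ of a state $x$ assigns to each variable $X\in\Gamma_x$ a reduction $c(X)\subseteq\Gamma_x$, such that the edges $X\to\psi$ with $\psi\in c(X)$ form no cycle of priority-1 formulae. Positions are triples $(x,c,P)$ with $P\subseteq\Gamma_x$. Builder begins with some $x\in\Sat(\rt)$, a marking of it, and $P=\emptyset$. She answers a diamond $\dia l\psi$ with a candidate $y$ and a marking $c'$ of~$y$. The new set $P'$ is
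\begin{itemize}
\item the set of all priority-1 formulae of $\Gamma_y$, if $P=\emptyset$;
\item the set of formulae reachable from $\psi$ by a possibly empty $c'$-path all of whose formulae have priority~1, if $\dia l\psi\in P$;
\item empty otherwise.
\end{itemize}
Builder wins an infinite play iff $P$ is empty infinitely often.

\begin{theorem}[Soundness, Completeness and Complexity]
\label{thm:main}
Let $\Phi$ be a system of size $n$, index $k$ and length~$L$. Then $\issat(\Phi)$ runs in time $2^{O(nk\log n)}L^{O(1)}$, and it returns true iff $\Phi$ is satisfiable. The variant for CPDL decides satisfiability of formulae of length $n$ in time $2^{O(n)}$.
\end{theorem}

\section{Optimality}

One might hope to remove the factor $\log n$, as for CPDL, or the factor $k$, as in the complementation of parity word automata~\cite{SV}. The next theorem shows that both are needed. The Exponential Time Hypothesis (ETH) states that for some $\varepsilon>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\varepsilon N})$~\cite{IP}.

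\begin{theorem}[Lower Bounds]
\label{thm:lower}
\begin{enumerate}
\item[(a)] There is an $\varepsilon>0$ such that no algorithm decides satisfiability of alternation-free two-way formulae of length $n$ in time $O(2^{\varepsilon n\log n})$.
\item[(b)] For all $h\ge k\ge1$ there is a satisfiable converse-free formula of length $O(h)$ and index $k$ whose models all have at least $(h!)^k$ worlds.
\item[(c)] Assume ETH and fix $\theta\in[0,1]$. No algorithm decides satisfiability of converse-free systems of index $k=\Theta(n^\theta)$ in time $2^{o(nk\log n)}L^{O(1)}$.
\end{enumerate}
\end{theorem}

By (a), the time complexity is $2^{\Theta(n\log n)}$ for every fixed alternation depth, without any hypothesis. In particular, the exponent of~\cite{TTH} is optimal. By (b), the exponent $nk\log n$ is optimal among methods which produce a model. Ours is such a method: for converse-free input, the graph of a positional winning strategy is bisimilar to the model built in Appendix~\ref{app:upper}.

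Part~(b) extends the factorial memory bound for Streett games~\cite{DJW} to $k$ levels. Part~(c) does the same for the reduction of Casares et al.~\cite{CPPST}, from which we also take the encoding of numbers by positions in an ordering. In both cases the additional point is that $hk$ Streett pairs can be expressed by a formula of length $O(h+k)$.

One question remains open. In (c), the length $L$ is polynomial rather than linear in~$n$. If inputs are measured by length alone and $k$ is unbounded, we do not exclude a faster algorithm which produces no model.

\section{An Example}

Let $\phi=\dia a\psi$ and $\psi=[a^-]X$, where $X$ has body $p\vee\phi$. Give $X$ priority~1 and all other formulae priority~2, so that $X$ is a least fix-point.

The root $\{\phi\}$ is a state, and so is its successor $\{\psi\}$. The successor demands $X$, so Rule~3 creates the node $\{\phi,X\}$. Rule~1 turns this into the two states $\{\phi,X\}$ and $\{\phi,X,p\}$.

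Builder cannot win from $\{\phi\}$, which has no candidate. The state $\{\phi,X\}$ has the candidate $\{\psi\}$, but a link would need $X\succ_1\phi\succeq_1\psi'\succeq_1X$. Thus the ranking detects a bad detour without recording it. From $\{\phi,X,p\}$ there is a link in which $\phi$, $\psi'$ and $X$ are equivalent and lie above~$p$. Refuter then has no diamond to choose, so $\phi$ is satisfiable.

\appendix

\section{Soundness, Completeness, and Complexity}
\label{app:upper}

We use two published results on games.
\begin{description}
\item[(G1)] Rabin games, including parity games, are determined on arbitrary graphs. The player with the Rabin objective has one positional strategy which wins from all of that player's winning positions~\cite{Zielonka}.
\item[(G2)] A parity game with $N$ positions and at most $\log N$ priorities can be solved in time $N^{O(1)}$~\cite{CJKLS}. By padding, a game with $d$ priorities can therefore be solved in time $(N2^d)^{O(1)}$.
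\end{description}

\begin{proposition}
\label{prop:time}
The procedure $\issat$ runs in time $2^{O(nk\log n)}L^{O(1)}$.
\end{proposition}
\begin{proof}
There are at most $3^n$ nodes and $9^n$ static edges. The reductions of a variable can be found by trying all subsets of~$V$. So the first phase takes time $2^{O(n)}L^{O(1)}$.

A set with at most $2n$ elements has at most $(2n)^{2nk}$ rankings. A ranked state has at most $nk$ entries, and hence at most $(nk)!$ lists. As $k\le n$, the parity game has $2^{O(nk\log n)}$ positions, including intermediate ones for the diamonds and links. Its priorities are at most $2nk+2$. Now apply~(G2). \qed
\end{proof}

\begin{lemma}
\label{lem:list}
An infinite play of the tableau game has a descent iff the least priority emitted infinitely often is odd.
\end{lemma}
\begin{proof}
A \emph{thread} is an infinite sequence of entries at consecutive times, each the image of the previous one. It is \emph{bad} if infinitely many of its steps are strict. Choosing representatives in a bad thread gives a descent.

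Conversely, let $(\varphi_i)_{i\ge i_0}$ be a descent at level~$j$. Comparisons between consecutive times refer to the link between them. For $m\ge i_0$, let $T^m_m$ be the class of $\varphi_m$, and let $T^m_{i+1}$ be the image of $T^m_i$. By induction on $i$, this image exists and $T^m_i\succeq_j\varphi_i$ for all $i\ge m$. So $T^m$ is a thread.

Suppose that no $T^m$ is bad. Put $m_0:=i_0$. Given $m_r$, choose $m=m_{r+1}>m_r$ such that $\varphi_{m-1}\succ_j\varphi_m$ and $T^{m_r}$ has no strict step from time $m-1$ on. Then $T^{m_r}_m$ is equivalent to $T^{m_r}_{m-1}$, so $T^{m_r}_m\succ_jT^m_m$. This strict inequality persists at all later times, since the first thread stays level and the second never rises. At time $m_n$ the threads $T^{m_0},\dots,T^{m_n}$ therefore occupy $n+1$ different classes of a set with at most $n$ elements, which is impossible. So there is a descent iff there is a bad thread.

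The position of a thread in the list never increases, and it decreases whenever an entry at or before it is deleted. So a bad thread eventually stays at some position~$s$. From then on, all even priorities emitted exceed $2s+1$, and an odd priority at most $2s+1$ is emitted infinitely often. Hence the least priority emitted infinitely often is odd.

Conversely, let this least priority be $2s+1$. Eventually no entry at a position up to $s$ is deleted. The entries at position $s$ then form a thread, and it is bad. \qed
\end{proof}

Thus $\issat$ returns true iff Builder wins the tableau game.

\begin{proposition}
\label{prop:sound}
If Builder wins the tableau game then $\Phi$ is satisfiable.
\end{proposition}
\begin{proof}
Unwind a winning strategy into a tree. Each vertex $t$ carries a ranked state, with formula set $\Gamma_t$. It has one child for each diamond in $\Gamma_t$, and the edge to that child carries a link. We take the vertices as worlds. If $t'$ is the child of $t$ for $\dia l\psi$, we put $(t,t')$ into $R_l$ and $(t',t)$ into $R_{\breve l}$. We make $p$ true at $t$ iff $p\in\Gamma_t$.

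Eve plays as follows. At a variable she chooses a reduction as in the definition of a ranked state. At a diamond she moves to the corresponding child.

Consider a play which starts at the root with $\phi$ and follows this strategy. All its positions $(t,\varphi)$ satisfy $\varphi\in\Gamma_t$. For a move to a child this follows from the definition of $\suc$. For a move to the parent it follows from the definition of a candidate. Since states are not closed, Eve wins all finite plays. Moreover, every move satisfies $\rhd$, either in the ranking of its world or in the link between its two worlds.

Suppose that Eve loses an infinite play, and let $2j-1$ be its least priority occurring infinitely often. Discard a prefix so that all remaining priorities are at least $2j-1$. Then every move descends weakly in $\succeq_j$, and infinitely many moves descend strictly.

\emph{Claim.} If a segment of this play leads from $(t,\varphi)$ to $(t,\chi)$, then $\varphi\succeq_j\chi$ at~$t$. The inequality is strict if the segment contains a strict move.

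We use induction on the length of the segment. The empty segment is trivial. If the segment visits $t$ in between, we split it there. If it is a single move, the claim is immediate. Otherwise it leaves $t$ for a neighbour $t'$ and, as we are in a tree, returns from the same neighbour. The induction hypothesis applies to the inner segment from $t'$ to~$t'$. The link between $t$ and $t'$ extends the rankings of both worlds, so transitivity in the link proves the claim.

If some world were visited infinitely often, the claim would give an infinite strictly descending sequence in a finite preorder. So each world is visited finitely often. Let $t_0$ be the visited world nearest to the root. Inductively, after its last visit to $t_i$, the play moves to a child $t_{i+1}$ and stays in the subtree of that child. Let $\varphi_i$ be the formula at the last visit to~$t_i$.

The segment from $(t_i,\varphi_i)$ to $(t_{i+1},\varphi_{i+1})$ consists of one move across the link, followed by a segment to which the claim applies. Hence $\varphi_i\succeq_j\varphi'_{i+1}$, strictly if the segment contains a strict move. This is a descent on a branch of the tree, although Builder's strategy is winning. So Eve wins from the root. \qed
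\end{proof}

For completeness, fix a model in which Eve wins from $(w_0,\phi)$. By (G1), let $f$ be a positional strategy which wins from all positions in her winning region~$W$. Thus $f(w,X)$ is a reduction and $f(w,\dia l\psi)$ is a world.

A node $x$ is \emph{realised} at $w$ if $(w,\varphi)\in W$ for all $\varphi\in\Gamma_x$, and $f(w,X)\subseteq\Gamma_x$ for all $X\in D_x$. A state is \emph{full} at $w$ if it is realised at $w$ and no static edge leads from it to a node realised at~$w$.

\begin{lemma}
\label{lem:full}
\begin{enumerate}
\item[(i)] If a node $u$ of the graph is realised at $w$, then some state in $\Sat(u)$ is full at~$w$.
\item[(ii)] If $x$ is full at $w$ and $\dia l\psi\in\Gamma_x$, then some candidate for $(x,\dia l\psi)$ is full at $v:=f(w,\dia l\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A realised node is not closed. Following $f$ in Rule~1 preserves being realised and enlarges~$D$. So every node realised at $w$ reaches a state realised at~$w$. Among the states in $\Sat(u)$ realised at $w$, choose $x$ with $\Gamma_x$ maximal. Every static edge from $x$ comes from Rule~3 and strictly enlarges $\Gamma_x$. If its target were realised at $w$, it would reach a larger realised state in $\Sat(u)$. Hence $x$ is full.

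(ii) The node $\suc(x,\dia l\psi)$ is realised at~$v$. By (i), some $y\in\Sat(\suc(x,\dia l\psi))$ is full at~$v$. Let $B:=\{\chi\mid[\breve l]\chi\in\Gamma_y\}$. Since $(v,w)\in R_{\breve l}$, we have $(w,\chi)\in W$ for all $\chi\in B$. If $B\not\subseteq\Gamma_x$, then Rule~3 has added a static edge from $x$ to $(\Gamma_x\cup B,D_x)$, which is realised at~$w$. This contradicts fullness, so $y$ is a candidate. \qed
\end{proof}

\begin{proposition}
\label{prop:complete}
If $\Phi$ is satisfiable then Builder wins the tableau game.
\end{proposition}
\begin{proof}
Let $H$ be the graph on $W$ whose edges are the moves consistent with~$f$. Eve wins every infinite path of~$H$. Write $u>_jv$ if $H$ has a path from $u$ to $v$ in which the least priority of the positions before the last is $2j-1$. An infinite $>_j$-chain would give a path which Eve loses. So we can define ordinals
\[
r_j(u):=\sup\{r_j(v)+1\mid u>_jv\}.
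\]
Let $u\to v$ be an edge of $H$. If $u$ has priority $2j-1$, then $u>_jv$ and so $r_j(u)>r_j(v)$. If $u$ has priority at least $2j$, then $v>_jz$ implies $u>_jz$, and so $r_j(u)\ge r_j(v)$. Hence every edge of $H$ satisfies $\rhd$ when positions are compared by $r_1,\dots,r_k$.

Builder keeps a world $w$ at which the current state $x$ is full, and she ranks $\Gamma_x$ by the values $r_j(w,\varphi)$. This gives a ranked state, as witnessed by the reductions $f(w,X)$. She can start at $w_0$ by Lemma~\ref{lem:full}(i).

She answers a diamond with the candidate $y$ and the world $v$ of Lemma~\ref{lem:full}(ii). She ranks $\Gamma_x\uplus\Gamma_y$ by $r_j(w,\cdot)$ on the first part and $r_j(v,\cdot)$ on the second. Each condition on a link concerns an edge of $H$, so it holds. Thus she can always move, and a descent would give an infinite descending sequence of ordinals. \qed
\end{proof}

\begin{proposition}
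\label{prop:cpdl}
The variant for CPDL is sound and complete, and runs in time $2^{O(n)}$.
\end{proposition}
\begin{proof}
Each state has $2^{O(n)}$ markings, as each variable has at most two reductions. So we solve a B\"uchi game with $2^{O(n)}$ positions.

Suppose that Builder wins. Define the tree model as in Proposition~\ref{prop:sound}, and let Eve follow the markings. As before, she wins all finite plays. An infinite play which she loses eventually has only priority~1, and so makes no more box moves. The markings prevent it from staying at one world. Hence it follows a branch downwards, leaving each world by the diamond which defines the branch. At some world on this part of the branch we have $P=\emptyset$. By induction, at every later world $P$ contains the diamond by which the play leaves. So $P$ is never empty again, a contradiction.

Suppose that the formula is satisfiable. Builder follows Lemma~\ref{lem:full} and uses $c(X):=f(w,X)$, which is a marking because $f$ is winning. Assume that $P$ is non-empty from some time on. Then each diamond chosen from that time on lies in $P$, and the next one is reached from it by moves consistent with $f$ through priority-1 formulae. Together these moves form a play consistent with $f$ which Eve loses, a contradiction. \qed
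\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:list} and Propositions~\ref{prop:time}, \ref{prop:sound}, \ref{prop:complete} and~\ref{prop:cpdl}.

\section{Lower Bounds}

We use one atomic program $a$, write $\Box$ and $\Diamond$ for $[a]$ and $\dia a$, and put $[h]:=\{1,\dots,h\}$. A formula $\chi$ holds \emph{everywhere} if $\nu G.(\chi\wedge\Box G)$ holds.

A \emph{register} with range $[h]$ consists of propositional variables $x_1,\dots,x_h$, exactly one of which is true. This is expressed in length $O(h)$ by $\neg u_0$, $u_h$, $u_{i-1}\to u_i$ and $x_i\leftrightarrow(u_i\wedge\neg u_{i-1})$, with auxiliary variables~$u_i$. A world \emph{keeps} the register if $\bigwedge_i(x_i\to\Box x_i)$ holds, and \emph{offers} it if $\bigwedge_i\Diamond x_i$ holds. Binary numbers are kept bit by bit. A Boolean circuit is expressed in length linear in its size, with one auxiliary variable for each gate.

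\subsection{A Short Formula for Fairness}

An \emph{arc} is a triple $(i,i',j)\in[h]\times[h]\times[k]$. It \emph{requests} $(i,j)$ and \emph{grants} $(i',j)$, and it produces the two \emph{events} $(i,2j-1)$ and $(i',2j-2)$. An infinite sequence of arcs is \emph{fair} if, for each $i$, the least $p$ such that the event $(i,p)$ occurs infinitely often is even or does not exist.

We consider models in which every world has a successor and every path is divided into \emph{rounds}. A round consists of a fixed number of choice phases, followed by four phases $t_1,\dots,t_4$ during which registers $I,I',J$ hold one arc. A cyclic phase counter enforces this in length $O(h+k)$. Define
\begin{align*}
\ell_i&:=(t_1\wedge I{=}i)\vee(t_3\wedge I'{=}i), & e_{2j-1}&:=t_1\wedge J{=}j,\\
s_i&:=(t_2\wedge I{=}i)\vee(t_4\wedge I'{=}i), & e_{2j-2}&:=t_3\wedge J{=}j,
\end{align*}
and let $\Theta$ be the formula
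\begin{multline*}
\nu Y_0.\,\mu Y_1\dots\nu Y_{2k-2}.\,\mu Y_{2k-1}.\,\nu Z.\
\Bigl(\ \bigwedge_{p<2k}(e_p\to\Box Y_p)\\
\wedge\ \bigwedge_{i\in[h]}\bigl(s_i\to\Box\,\nu X_i.((\ell_i\to Z)\wedge(\neg\ell_i\to\Box X_i))\bigr)\Bigr).
\end{multline*}
It has length $O(h+k)$. Its index is $k$, since we can give $Y_p$ priority $p$ and all other formulae priority~$2k$.

\begin{lemma}
\label{lem:fair}
In such a model, $\Theta$ holds everywhere iff the arcs on every path from the root form a fair sequence.
\end{lemma}
\begin{proof}
Eve's only task is to evaluate implications with propositional antecedents. An event $(i,p)$ occupies two consecutive worlds. Of the formulae $\ell$, $e$ and $s$, the first world satisfies exactly $\ell_i$ and $e_p$, and the second exactly~$s_i$.

From the first world, a continuing play goes to $Y_p$ at the second world, and then to~$X_i$. It stays in $X_i$ until the next world satisfying $\ell_i$, where it returns through~$Z$. So an infinite play follows a path and a fixed index $i$, and it regenerates $Y_p$ exactly at the events $(i,p)$. Conversely, Adam can follow any path and any index $i$ from the first event for~$i$. The lemma now follows from the winning condition. \qed
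\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

We use three choice phases. They successively offer registers $A$, $B$ and $J$, with ranges $[h]$, $[h]$ and $[k]$, and they keep the values already chosen. In phase $t_1$ we require that $(I,I')$ is $(A,B)$ or $(B,A)$. So every \emph{query} $(A,B,J)$ must be answered by granting one of $(A,J)$ and $(B,J)$ and requesting the other. Our formula asserts these conditions and $\Theta$ everywhere, and starts in the first phase. It has length $O(h)$.

To obtain a tree model, always grant the pair which has waited longer for a grant, breaking ties arbitrarily. Suppose that on some path $(i,j)$ is requested infinitely often but granted only finitely often. Then some $(i',j)$ is granted in infinitely many of the rounds which request $(i,j)$. Take two such rounds after the last grant of $(i,j)$. In the second, $(i,j)$ has waited longer than $(i',j)$ and so is granted, a contradiction. Hence every path is fair.

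Now take any model, and let $U$ be its set of reachable worlds in the first phase. For each $u\in U$ and each query with $A<B$, fix one round from $u$ with these values. This fixes an answer and a next world in~$U$. For $S\subseteq[h]\times[k]$, an \emph{$S$-query} is such a query with $(A,J),(B,J)\in S$. A subset of $U$ is \emph{$S$-closed} if $S$-queries do not lead out of it.

\emph{Claim.} Let $E\subseteq[h]$ and $S=(E\times\{j\})\cup([h]\times\{j+1,\dots,k\})$. Every non-empty $S$-closed set $U'$ has at least $|E|!\,(h!)^{k-j}$ elements.

The case $E=\emptyset$ is trivial if $j=k$, and otherwise it is the case $E=[h]$ for $j+1$. We use induction on $|S|$ and assume $E\ne\emptyset$. For $i\in E$, put $S_i:=S\setminus\{(i,j)\}$. Call $u$ \emph{$i$-bad} if, for some $i'\in E\setminus\{i\}$, its answer to the query on $i$ and $i'$ at level $j$ requests $(i,j)$. Let $U_i$ consist of the worlds in $U'$ from which no $i$-bad world can be reached by zero or more $S_i$-queries. This set is $S_i$-closed.

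If $U_i$ were empty, we could for ever alternate between reaching an $i$-bad world by $S_i$-queries and asking the offending query. The event $(i,2j-1)$ would then occur infinitely often, and no event $(i,p)$ with $p<2j-1$ would occur at all. This contradicts Lemma~\ref{lem:fair}, so $U_i\ne\emptyset$.

For distinct $i,i'\in E$, every world is $i$-bad or $i'$-bad. So the $|E|$ sets $U_i$ are pairwise disjoint. By induction each has at least $(|E|-1)!\,(h!)^{k-j}$ elements, which proves the claim. Taking $E=[h]$, $j=1$ and $U'=U$ gives $|U|\ge(h!)^k$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(c)}

Let $F$ be a 3-CNF with $N$ variables and no repeated clauses. Let $m$ be the least power of two with $mk\log_2m\ge N$, where $k:=\lceil m^\theta\rceil$. Then $mk\log m=O(N)$. Put $h:=2m+1$, and name the elements of $[h]$ as $b_0,\dots,b_m,z_1,\dots,z_m$.

We split the variables of $F$ into $mk$ blocks of $\log_2 m$ bits, padding if necessary, and index the blocks by pairs $(t,j)\in[m]\times[k]$. An assignment is encoded by linear orders $<_1,\dots,<_k$ on $[h]$. Block $(t,j)$ has value $g$ iff $b_g<_jz_t<_jb_{g+1}$. We read an arc $(i,i',j)$ as $i<_ji'$, and we form the following \emph{constraints}, each a disjunction of at most six arcs.
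\begin{itemize}
\item For all $g<m$ and all $t,j$, take the single arcs $b_g<_jb_{g+1}$, $b_0<_jz_t$ and $z_t<_jb_m$.
\item Consider a clause and values of its at most three blocks which falsify it. Take the disjunction of $z_t<_jb_g$ and $b_{g+1}<_jz_t$ over these blocks $(t,j)$ with their values~$g$.
\end{itemize}
There are $m^{O(1)}$ constraints. The formula $F$ is satisfiable iff we can select one arc from each constraint so that, at every level $j$, the selected arcs form an acyclic graph.

Consider the game in which Builder repeatedly names a constraint and Refuter answers with one of its arcs. Builder wins iff the sequence of arcs is fair. Refuter's objective is a Rabin condition. By (G1), Builder wins iff she defeats every positional strategy of Refuter, that is, every selection of arcs.

If a selection has a cycle at some level, Builder defeats it by running through the constraints of that cycle for ever. Suppose instead that the selection is acyclic, and consider any play. Let $j$ be the least level at which arcs occur infinitely often. Among the level-$j$ arcs occurring infinitely often, some $i$ has an outgoing arc but no incoming one. The least $p$ with infinitely many events $(i,p)$ is then $2j-1$, so Refuter wins. Hence Builder wins iff $F$ is unsatisfiable.

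We describe this game with one choice phase. Its world holds the number of a constraint in $O(\log m)$ bits, keeps this number, and offers a register $r$ with range~$[6]$. A propositional formula of length $m^{O(1)}$ says that in phase $t_1$ the registers hold the $r$-th arc of that constraint. Arcs are repeated if there are fewer than six. We assert these conditions and $\Theta$ everywhere. By Lemma~\ref{lem:fair}, every model yields a winning strategy for Builder, and the unwinding of a winning strategy is a model.

The long propositional formula can be the body of a single variable. So the system has size $n=\Theta(m)$, index $k$ and length $m^{O(1)}$. An algorithm as in~(c) would therefore decide $F$ in time $2^{o(N)}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

By the time hierarchy theorem, some language $\mathcal L$ is decidable in time $2^{O(m\log m)}$ but not in time $O(2^{m\log m})$, where $m$ is the input length. Deterministic time $2^{O(S)}$ equals alternating space $O(S)$ for $S\ge\log m$~\cite{CKS}. So $\mathcal L$ is accepted by a one-tape alternating machine using $O(m\log m)$ cells. We may assume that all computation paths halt, and that each non-halting configuration has two successors, numbered 0 and~1.

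It suffices to compute in polynomial time, from an input of length $m$, an alternation-free formula of length $O(m)$ which is satisfiable iff the input is accepted. The idea is to store a configuration in an ordering of $O(m)$ elements.

\paragraph{Claims.}
Write the machine state into the scanned cell. For large $m$, cut the tape into $B=O(m)$ blocks of $\Theta(\log m)$ cells, so that the content of a block is a number below~$m$. We take $B\ge m$ to be a power of two. The new content of block $t$ depends only on the number of the move and on the old blocks $t-1,t,t+1$.

For each \emph{bank} $\beta\in\{0,1\}$ we have \emph{elements} $b^\beta_0,\dots,b^\beta_m$ and $z^\beta_0,\dots,z^\beta_{B-1}$. The \emph{claim} that block $t$ of bank $\beta$ has content $g$ is the pair of edges
\[
b^\beta_g\to z^\beta_t\to b^\beta_{g+1}.
\]
In the presence of all \emph{chain edges} $b^\beta_g\to b^\beta_{g+1}$, a set of claims is acyclic iff it gives each block at most one content. Indeed, two contents $g<g'$ yield the cycle $z^\beta_t\to b^\beta_{g+1}\to\dots\to b^\beta_{g'}\to z^\beta_t$. Consistent claims, on the other hand, respect a linear order.

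\paragraph{The Shape of Models.}
A formula asserted everywhere demands the following worlds, whose kinds are distinguished by propositional variables.
\begin{enumerate}
\item A \emph{configuration world} holds a bank $\beta$, a non-rejecting machine state $q$, a move number $d$, and a flag saying whether it is initial. It satisfies $o_\beta$ but not $o_{1-\beta}$. Worlds of other kinds satisfy neither. The root is an initial configuration world.
\item If $q$ is existential, the world has a configuration world as a successor. If $q$ is universal, it has one for each move number. These successors are not initial and have the opposite bank.
\item Each configuration world is also the root of a binary tree of depth $\log_2B$. This tree keeps $\beta,q,d$ and the flag, and its leaves enumerate $t<B$ in binary.
\item Leaf $t$ holds contents $g,g_{-1},g_0,g_1$. If the flag is set, $g$ is block $t$ of the initial configuration. Otherwise $g$ results from $g_{-1},g_0,g_1$ under move~$d$. If $g$ contains the head, its state is~$q$.
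\item Leaf $t$ has one successor, called an \emph{edge world}, for each of the following at most nine edges:
\begin{itemize}
\item the claim that block $t$ of bank $\beta$ is $g$;
\item unless the flag is set, the claims that blocks $t-1,t,t+1$ of bank $1-\beta$ are $g_{-1},g_0,g_1$, where blocks outside the tape are blank and are not claimed;
\item if $t<m$, the chain edge $b^\beta_t\to b^\beta_{t+1}$.
\end{itemize}
\item An edge world holds its two endpoints in binary. It satisfies $\mathit{src}_e$ iff $e$ is its source, and $\mathit{tgt}_e$ iff $e$ is its target. Other worlds satisfy none of these variables.
\end{enumerate}
Decoding a binary number into the variables of item~6 takes $O(m)$ gates. The input fills $O(m/\log m)$ blocks of $O(\log m)$ bits each, so the table of initial blocks in item~4 also takes $O(m)$ gates. Everything else has length polylogarithmic in~$m$.

\paragraph{Acyclicity.}
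In a tree of this shape, the \emph{owner} of an edge in bank $\beta$ is the nearest ancestor of its edge world which satisfies~$o_\beta$. So a configuration world owns its own chain edges and claims, as well as the claims which its children make about it. We also assert everywhere the formula
\begin{multline*}
\Lambda:=\mu Z.\bigwedge_e\Bigl(\mathit{tgt}_e\to\mu U_e.\bigl((\neg o_\beta\to[a^-]U_e)\\
\wedge\ (o_\beta\to\mu D_e.((\mathit{src}_e\to Z)\wedge[a](o_\beta\vee D_e)))\bigr)\Bigr),
\end{multline*}
where $e$ ranges over all elements and $\beta$ is the bank of~$e$. The whole formula is alternation-free and has length $O(m)$.

In such a tree, a play of $\Lambda$ climbs from an edge with target $e$ to its owner. It then descends to an edge with the same owner and source $e$, and starts again. Each climb and each descent is finite. Since $\Lambda$ has only least fix-points, it holds everywhere iff the edges of each owner are acyclic.

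If the input is accepted, we fill the shape with the true contents along an accepting computation tree. The edges of each owner are then acyclic, so we have a model.

Conversely, take any model and recursively choose witnesses for items 1--6. This maps a tree of the required shape into the model. Adam can follow the chosen edges of the model in both directions. So a cycle among the edges of one owner would falsify $\Lambda$ in the model. Hence all claims about one block of one owner agree.

By induction on depth, the contents $g$ at the leaves of a configuration world spell the configuration reached by the corresponding moves, and $q$ is its state. These configurations form a computation tree with no rejecting state. All computation paths halt, so the input is accepted.

An algorithm as in (a), for a sufficiently small $\varepsilon$, would therefore decide $\mathcal L$ in time $O(2^{m\log m})$, which is impossible. \qed

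\end{document}
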